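\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage{a4wide}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathscr D}
\newcommand{\ez}{\bm{\hat e}_3}

\title[Weak solutions of the LLG-VM system: a short proof]{Global weak solutions for the Landau-Lifshitz-Gilbert-Vlasov-Maxwell system: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Landau-Lifshitz-Gilbert equation, Vlasov-Maxwell system, weak solutions, Fourier truncation, velocity averaging}
\subjclass[2020]{35Q60, 35Q83, 35D30}

\begin{document}

\begin{abstract}
Dore\v{s}i\'c and Melcher constructed global weak solutions for a frustrated magnet that interacts with a collisionless electron gas through emergent electromagnetic fields. We give a short self-contained proof of their theorem. One Fourier truncation, with the electrons kept on their characteristics, turns the coupled system into an ordinary differential equation in a Banach space that obeys the exact energy law. No parabolic or hyperbolic regularity theory is needed, and the compactness of velocity averages is proved directly. The argument also covers initial distributions of critical integrability $L^3$, which the original proof excludes.
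\end{abstract}

\maketitle

\section{Introduction}

This note deals with a model for the interaction of a magnetization field $\bm m(t,\bm x)\in\mathbb S^2$ with conduction electrons of phase space density $f(t,\bm x,\bm v)$, where $\bm x,\bm v\in\R^3$. The model goes back to \cite{NT} and was first analyzed in \cite{DM}. The magnet is frustrated, with energy
\begin{equation*}
E(\bm m)=\frac12\int_{\R^3}|\nabla^2\bm m|^2-|\nabla\bm m|^2+h|\bm m-\ez|^2\,d\bm x,\qquad h>\frac14 .
\end{equation*}
The electron current exerts a spin-transfer torque in the Landau-Lifshitz-Gilbert equation (LLG) for $\bm m$. In return, $\bm m$ generates emergent fields that enter the Lorentz force of the Vlasov-Maxwell system (VM).

Dore\v{s}i\'c and Melcher \cite[Theorem 1]{DM} proved that this system has global weak solutions of finite energy. They first develop a global theory of smooth solutions for the quasilinear fourth order LLG equation with a given current. A mollified coupled system is then solved locally by an iteration based on Kato's theory of symmetric hyperbolic systems, and the solution is continued to all times. Finally, the mollification is removed by means of renormalization and the $L^p$ averaging theorem of DiPerna and Lions \cite{DL}.

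The proof below replaces the entire construction of smooth solutions by one application of the Picard-Lindel\"of theorem. The main point is to write the LLG equation so that its energy exchange with the electrons does not depend on the constraint $|\bm m|=1$. We may then truncate all fields in frequency, give up the constraint, and still have the exact energy law. The constraint returns in the limit. The remaining tools are Liouville's theorem, the Sobolev and Hausdorff-Young inequalities, and the compactness theorems of Rellich, Arzel\`a-Ascoli and Kolmogorov-Riesz.

Several ingredients have earlier sources. The energy law and the weak form of the fourth order term are from \cite{DM}. Passing to the limit by velocity averaging, after reducing to bounded densities, is the strategy of \cite{DL}. Rein \cite{Rein} simplified it for the relativistic VM system with bounded $f$, quoting the global solvability of a mollified system. Our averaging lemma is a qualitative form of that in \cite{DL}. It is proved by the Fourier method of \cite{GLPS} and the familiar device of adding a damping term to both sides of the equation, see e.g.\ \cite{JV}. Galerkin schemes for the Gilbert form appear, with a penalization, in \cite{AS}. The constraint is recovered only in the limit also in \cite{BGJ}, and in \cite{GJM} for frustrated magnets with a prescribed random current. Treating the flow as the unknown of a Vlasov equation is classical \cite{Dob}, and coupling particles to a truncated field space is the principle behind energy conserving particle methods \cite{ES}. What we add is a scheme that combines these ideas for the coupled system, and the critical case. No result of the papers just cited is used in the proof.

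\subsection*{Emergent fields and the energy law}
The emergent electric and magnetic fields have the components
\begin{equation}\label{eq:emergent}
e_i=\bm m\cdot(\partial_i\bm m\times\partial_t\bm m),\qquad
b_i=\frac12\,\epsilon_{ijk}\,\bm m\cdot(\partial_j\bm m\times\partial_k\bm m).
\end{equation}
We use these formulas for all $\R^3$-valued fields $\bm m$, of unit length or not. With $\alpha>0$ and $\varepsilon_r,\mu_r\ge1$, the evolution equations of the LLG-VM system are
\begin{gather}
\partial_t\bm m=\bm m\times(\alpha\,\partial_t\bm m+\Delta\bm m+\Delta^2\bm m-h\,\ez)-(\bm j\cdot\nabla)\bm m,\label{eq:LLG}\\
\partial_tf+\bm v\cdot\nabla_xf+\nabla_v\cdot(\bm Ff)=0,\qquad \bm F=-\big(\bm E+\bm e+\bm v\times(\bm B+\bm b)\big),\label{eq:Vlasov}\\
\varepsilon_r\,\partial_t\bm E-\mu_r^{-1}\,\nabla\times\bm B=-\bm j,\qquad \partial_t\bm B+\nabla\times\bm E=0.\label{eq:Maxwell}
\end{gather}
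Here $\bm j=-\int\bm vf\,d\bm v$. With $\rho=-\int f\,d\bm v$, the system is completed by the Gauss laws
\begin{equation}\label{eq:Gauss}
\varepsilon_r\,\nabla\cdot\bm E=\rho,\qquad\nabla\cdot\bm B=0 .
\end{equation}
The work done by $\bm e$ on the electrons is exactly what the spin-transfer torque takes out of the magnet. As a result, only Gilbert damping changes the total energy
\begin{equation*}
\mathbb E=\frac12\int_{\R^6}|\bm v|^2f\,d\bm x\,d\bm v+\frac{\varepsilon_r}2\|\bm E\|_{L^2}^2+\frac1{2\mu_r}\|\bm B\|_{L^2}^2+E(\bm m).
\end{equation*}

\subsection*{Main result}

\subsubsection*{Notation and function spaces}
We write $\D$ for test functions and $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(\R^3)$ and the dualities extending it. The spaces $W^{s,p}$ are Bessel potential spaces, $H^s=W^{s,2}$, and $C^k_b$ consists of the $C^k$ functions on $\R^3$ with bounded derivatives up to order $k$. Throughout, $\bm u=\bm m-\ez$, and $\bm m\in H^s(\R^3;\mathbb S^2)$ means that $|\bm m|=1$ and $\bm u\in H^s$. Constants $C$ never depend on the approximation index $n$, whereas $C_n$ may.

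\subsubsection*{Global weak solutions}

\begin{thm}\label{thm:main}
Let $h>1/4$ and $3\le r\le\infty$. Suppose that $\bm m_0\in H^2(\R^3;\mathbb S^2)$, that $\bm E_0,\bm B_0\in L^2(\R^3;\R^3)$, and that $0\le f_0\in L^1\cap L^r(\R^6)$ with $|\bm v|^2f_0\in L^1(\R^6)$. Then \eqref{eq:LLG}--\eqref{eq:Maxwell} has a distributional solution
\begin{gather*}
\bm m\in L^\infty((0,\infty);H^2(\R^3;\mathbb S^2)),\qquad\partial_t\bm m\in L^2((0,\infty)\times\R^3;\R^3),\\
0\le f\in L^\infty((0,\infty);L^1\cap L^r(\R^6)),\qquad\bm E,\bm B\in L^\infty((0,\infty);L^2(\R^3;\R^3))
\end{gather*}
that takes the values $\bm m_0,f_0,\bm E_0,\bm B_0$ at $t=0$ and satisfies
\begin{alignat*}{2}
\bm m&\in C([0,\infty);H^s(\R^3;\mathbb S^2))&\quad&\text{for }s<2,\\
f&\in C([0,\infty);W^{-s,p}_{loc}(\R^6))&&\text{for }s>0,\ 1<p\le3,\\
\bm E,\bm B&\in C([0,\infty);H^{-s}_{loc}(\R^3;\R^3))&&\text{for }s>0.
\end{alignat*}
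The distributions $\varepsilon_r\nabla\cdot\bm E-\rho$ and $\nabla\cdot\bm B$ do not depend on $t$. In particular, \eqref{eq:Gauss} holds at all times if it holds initially. Moreover,
\begin{equation}\label{eq:energy}
\mathbb E(t)+\alpha\int_0^t\|\partial_t\bm m\|_{L^2}^2\,dt'\le\mathbb E(0)\qquad\text{for every }t\ge0.
\end{equation}
\end{thm}

\subsubsection*{Remarks}
\begin{enumerate}
\item For $r>3$ this contains \cite[Theorem 1]{DM}, where $p\in[3r/(2r+3),3]\subset(1,3]$. The compatibility condition for $\bm E_0$ is printed there without the factor $\varepsilon_r$ that \eqref{eq:Gauss} requires. Theorem \ref{thm:main} assumes no compatibility condition, so it applies under either reading.
\item At $r=3$ the products $\bm ef$ and $(\bm j\cdot\nabla)\bm m$ are just locally integrable. It is noted in \cite{DM} that the proof given there breaks down in this case, for want of strong convergence of the currents in $L^{6/5}$. Lemma \ref{lem:strong} provides this convergence locally, which is enough. We work with the exponent $3$ for every $r$.
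\item The uniqueness theorem of \cite{DM} for the LLG equation with a given current is a separate result and is not discussed here.
\end{enumerate}

\section{Truncating the Landau-Lifshitz-Gilbert equation}\label{sec:LLG}

Let $L=\Delta^2+\Delta+h$. Its symbol $(|\bm\xi|^2-\frac12)^2+h-\frac14$ is comparable to $(1+|\bm\xi|^2)^2$, so $E(\bm m)=\frac12\langle L\bm u,\bm u\rangle$ is comparable to $\|\bm u\|_{H^2}^2$. By Sobolev embedding, a bound on $\|\bm u\|_{H^2}$ gives
\begin{equation}\label{eq:Sobolev}
\|\bm m\|_{L^\infty}+\|\nabla\bm m\|_{L^6}\le C,\qquad\|\bm\phi\times\bm m\|_{H^2}\le C\|\bm\phi\|_{H^2}.
\end{equation}
Hence $\langle\bm m\times\bm G,\bm\phi\rangle=\langle\bm G,\bm\phi\times\bm m\rangle$ defines $\bm m\times\bm G\in H^{-2}$ for every $\bm G\in H^{-2}$. Since $\Delta\bm m\cdot(\bm\phi\times\Delta\bm m)=0$, we have for $\bm\phi\in\D(\R^3;\R^3)$
\begin{equation}\label{eq:div}
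\langle L\bm u,\bm\phi\times\bm m\rangle=\Big\langle\Delta\bm m,(\Delta\bm\phi+\bm\phi)\times\bm m+2\sum_{k}\partial_k\bm\phi\times\partial_k\bm m\Big\rangle-h\langle\ez,\bm\phi\times\bm m\rangle .
\end{equation}
This is the weak form of the term $\bm m\times(\Delta\bm m+\Delta^2\bm m-h\,\ez)$ in \eqref{eq:LLG}.

\subsection*{The constraint}
We move the spin-transfer torque inside the cross product and consider
\begin{equation}\label{eq:G}
\partial_t\bm m=\bm m\times\bm G,\qquad\bm G=\alpha\,\partial_t\bm m+L\bm u+\bm m\times(\bm j\cdot\nabla)\bm m .
\end{equation}
The natural class for this equation is
\begin{equation}\label{eq:class}
\bm u\in L^\infty((0,\infty);H^2),\qquad\partial_t\bm m\in L^2((0,\infty);L^2),\qquad\bm j\in L^\infty((0,\infty);L^{6/5}).
\end{equation}
By \eqref{eq:Sobolev}, these norms control the last term of $\bm G$ in $L^\infty((0,\infty);L^1)$. As $L^1\subset H^{-2}$, they control $\bm G$ in $L^2((0,T);H^{-2})$ for all $T<\infty$.

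\begin{lem}\label{lem:constraint}
Let $(\bm m,\bm j)$ be a distributional solution of \eqref{eq:G} in the class \eqref{eq:class} with $|\bm m(0)|=1$. Then $|\bm m|=1$, and \eqref{eq:LLG} holds.
\end{lem}

\begin{proof}
Both sides of \eqref{eq:G} lie in $L^2((0,T);H^{-2})$, so we may test with $\eta\,\bm m$ for $\eta\in\D((0,T)\times\R^3)$. The right-hand side gives zero. Thus $\partial_t|\bm m|^2=2\,\bm m\cdot\partial_t\bm m=0$ and $|\bm m|=1$. It follows that $\bm m\cdot\partial_i\bm m=0$, and therefore $\bm m\times(\bm m\times(\bm j\cdot\nabla)\bm m)=-(\bm j\cdot\nabla)\bm m$.
\end{proof}

\subsection*{The truncated equation}
Let $P_n$ be the Fourier projection onto $\{|\bm\xi|\le n\}$, and let $Y_n=P_nL^2(\R^3;\R^3)$ with the $L^2$ norm. Derivatives are bounded operators on $Y_n$, and $Y_n$ embeds continuously in $C_b^2$. The projection is a contraction on every $H^s$, and the Cauchy-Schwarz inequality on the Fourier side gives
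\begin{equation}\label{eq:tail}
\|\bm w-P_n\bm w\|_{L^\infty}\le Cn^{-1/2}\|\bm w\|_{H^2}.
\end{equation}
For the time being, let $\bm j$ be a finite vector measure, with $\|\bm j\|_*$ its norm in the dual of $C_b^1$. The projection of a measure is defined by duality with $Y_n$. We replace \eqref{eq:G} by
\begin{equation}\label{eq:LLGn}
\partial_t\bm m=P_n(\bm m\times P_n\bm G),\qquad\bm u(t)\in Y_n .
\end{equation}
This equation is implicit, since $\bm G$ contains $\partial_t\bm m$.

\begin{lem}\label{lem:LLGn}
Equation \eqref{eq:LLGn} determines $\partial_t\bm m\in Y_n$ uniquely as a function of $(\bm u,\bm j)$. This function is Lipschitz on bounded sets for the norm $\|\bm u\|_{L^2}+\|\bm j\|_*$. Every $C^1$ solution satisfies
\begin{equation}\label{eq:LLGenergy}
\frac d{dt}E(\bm m)+\alpha\|\partial_t\bm m\|_{L^2}^2=-\langle\bm j,\bm e\rangle .
\end{equation}
\end{lem}

\begin{proof}
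The operator $A\bm w=P_n(\bm m\times\bm w)$ is bounded and skew-adjoint on $Y_n$, and \eqref{eq:LLGn} reads
\begin{equation*}
(I-\alpha A)\,\partial_t\bm m=A\big(L\bm u+P_n(\bm m\times(\bm j\cdot\nabla)\bm m)\big).
\end{equation*}
By skew-adjointness, $I-\alpha A$ has an inverse of norm at most $1$. Since $A$ is a continuous affine function of $\bm u$, the resolvent identity shows that the inverse is Lipschitz in $\bm u$. The right-hand side is a continuous polynomial in $(\bm u,\bm j)$, because $Y_n\subset C_b^2$ and
\begin{equation}\label{eq:duality}
\langle\bm m\times(\bm j\cdot\nabla)\bm m,\bm w\rangle=\sum_i\langle j_i,\bm m\cdot(\partial_i\bm m\times\bm w)\rangle\qquad\text{for }\bm w\in Y_n .
\end{equation}
This proves the first two claims. Finally, $\langle\bm G,\partial_t\bm m\rangle=\langle P_n\bm G,AP_n\bm G\rangle=0$. By \eqref{eq:duality} with $\bm w=\partial_t\bm m$ and \eqref{eq:emergent}, this is \eqref{eq:LLGenergy}.
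\end{proof}

\section{Tools for the Vlasov equation}\label{sec:tools}

\subsection*{Transport along characteristics}
Let $\bm F=\bm F^1+\bm v\times\bm F^2$ with $\bm F^1,\bm F^2\in C([0,\infty);C^1_b)$. The vector field $(\bm v,\bm F)$ on $\R^6$ grows at most linearly and has zero divergence. By Liouville's theorem it generates a global flow $\bm Z(t)$ of volume preserving diffeomorphisms. For $g_0\in L^1(\R^6)$, the function $g(t)=g_0\circ\bm Z(t)^{-1}$ is therefore equimeasurable with $g_0$. A change of variables and the chain rule give
\begin{equation}\label{eq:weakV}
\frac d{dt}\int_{\R^6}g\,\varphi\,d\bm x\,d\bm v=\int_{\R^6}g\,(\partial_t+\bm v\cdot\nabla_x+\bm F\cdot\nabla_v)\varphi\,d\bm x\,d\bm v\qquad\text{for }\varphi\in\D(\R\times\R^6).
\end{equation}
For $k>0$, the function $\min(g,k)$ is the transport of $\min(g_0,k)$, so it satisfies \eqref{eq:weakV} too.

\subsection*{Compactness of velocity averages}

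\begin{lem}\label{lem:avg}
Let $g_n,S_n,\bm T_n$ be supported in a fixed compact subset of $\R\times\R^6$. Suppose that $g_n$ is bounded in $L^2$, that $S_n$ and $\bm T_n$ are bounded in $L^{3/2}$, and that
\begin{equation*}
(\partial_t+\bm v\cdot\nabla_x)g_n=S_n+\nabla_v\cdot\bm T_n\qquad\text{in }\D'(\R\times\R^6).
\end{equation*}
Then the sequence $\int g_n\,d\bm v$ is relatively compact in $L^2(\R^4)$.
\end{lem}

\begin{proof}
Let $|\bm v|\le R$ on the supports, and let a hat denote the Fourier transform in $(t,\bm x)$, with dual variable $\zeta=(\tau,\bm\xi)\neq0$. For $0<\delta\le1$ put
\begin{equation*}
\sigma(\bm v)=\frac{\tau+\bm v\cdot\bm\xi}{|\zeta|},\qquad\psi(\bm v)=\frac1{\delta+i\sigma(\bm v)} .
\end{equation*}
Then $|\psi|\le\delta^{-2}$ and $|\nabla\psi|\le\delta^{-2}$. Since $1=\delta\psi+i\sigma\psi$, testing the transformed equation with $\psi$ yields
\begin{equation}\label{eq:split}
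\int\hat g_n\,d\bm v=\int\delta\psi\,\hat g_n\,d\bm v+\frac1{|\zeta|}\int\big(\hat S_n\psi-\hat{\bm T}_n\cdot\nabla\psi\big)\,d\bm v .
\end{equation}
Uniformly in $\zeta$ we have
\begin{equation*}
\int_{|\bm v|\le R}|\delta\psi|^2\,d\bm v=\int_{|\bm v|\le R}\frac{\delta^2}{\delta^2+\sigma^2}\,d\bm v\le C\delta .
\end{equation*}
Indeed, if $|\bm\xi|\le|\zeta|/(2+2R)$, then $|\sigma|\ge1/2$ on the ball. Otherwise, the integral along any line parallel to $\bm\xi$ equals $\pi\delta|\zeta|/|\bm\xi|\le C\delta$. By the Cauchy-Schwarz inequality and Plancherel's theorem, the first term on the right of \eqref{eq:split} thus has $L^2(\R^4)$ norm at most $C\delta^{1/2}$.

The second term is bounded by $\delta^{-2}|\zeta|^{-1}\int(|\hat S_n|+|\hat{\bm T}_n|)\,d\bm v$. The last integral is bounded in $L^3(\R^4)$ by the inequalities of Minkowski and Hausdorff-Young. Moreover, $|\zeta|^{-1}$ has norm $CN^{-1/3}$ in $L^6(|\zeta|>N)$. H\"older's inequality now gives
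\begin{equation*}
\Big\|\int\hat g_n\,d\bm v\Big\|_{L^2(|\zeta|>N)}\le C\big(\delta^{1/2}+\delta^{-2}N^{-1/3}\big).
\end{equation*}
With $\delta=N^{-1/8}$, the right-hand side tends to $0$ as $N\to\infty$. The averages are bounded in $L^2$ and have a common compact support, so the Kolmogorov-Riesz theorem applies.
\end{proof}

\subsection*{An estimate for the current}
For measurable $g\ge0$ on $\R^6$ and $R>0$, splitting the integral at $|\bm v|=R$ gives
\begin{equation*}
\int|\bm v|g\,d\bm v\le CR^3\|g(\bm x,\cdot)\|_{L^3}+R^{-1}\int|\bm v|^2g\,d\bm v .
\end{equation*}
Optimizing in $R$ for each $\bm x$ and applying H\"older's inequality in $\bm x$, we obtain the standard bound
\begin{equation}\label{eq:moment}
\Big\|\int|\bm v|g\,d\bm v\Big\|_{L^{6/5}}\le C\,\|g\|_{L^3}^{1/4}\,\big\||\bm v|^2g\big\|_{L^1}^{3/4}.
\end{equation}

\section{Proof of Theorem \ref{thm:main}}

\subsection*{The truncated LLG-VM system}
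Fix $n$, and let $K_n$ be the closed ball of radius $n$ in $\R^6$. We follow the electrons that start at points $\bm z\in K_n$. The unknown is a curve
\begin{equation*}
t\mapsto(\bm u,\bm E,\bm B,\bm Z)\in Y_n\times Y_n\times Y_n\times C(K_n;\R^6),\qquad\bm Z=(\bm X,\bm V),
\end{equation*}
and the current is the measure
\begin{equation}\label{eq:j}
\langle\bm j,\bm\phi\rangle=-\int_{K_n}\bm V(\bm z)\cdot\bm\phi(\bm X(\bm z))\,f_0(\bm z)\,d\bm z .
\end{equation}
With $\bm G$ as in \eqref{eq:G} and $\bm F$ as in \eqref{eq:Vlasov}, the system is
\begin{equation}\label{eq:system}
\begin{gathered}
\partial_t\bm m=P_n(\bm m\times P_n\bm G),\qquad\partial_t\bm X=\bm V,\qquad\partial_t\bm V=\bm F(t,\bm X,\bm V),\\
\varepsilon_r\,\partial_t\bm E-\mu_r^{-1}\,\nabla\times\bm B=-P_n\bm j,\qquad\partial_t\bm B+\nabla\times\bm E=0 .
\end{gathered}
\end{equation}
The initial value is $(P_n(\bm m_0-\ez),P_n\bm E_0,P_n\bm B_0,\mathrm{id})$. The energy $\mathbb E_n$ is defined like $\mathbb E$, with kinetic part $\frac12\int_{K_n}|\bm V|^2f_0\,d\bm z$.

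\begin{prop}\label{prop:global}
The system \eqref{eq:system} has a $C^1$ solution on $[0,\infty)$, and
\begin{equation}\label{eq:energyn}
\mathbb E_n(t)+\alpha\int_0^t\|\partial_t\bm m\|_{L^2}^2\,dt'=\mathbb E_n(0)\le\mathbb E(0),
\end{equation}
where $\mathbb E(0)$ is the energy of the data $\bm m_0,f_0,\bm E_0,\bm B_0$.
\end{prop}

\begin{proof}
The composition $(\bm\phi,\bm X)\mapsto\bm\phi\circ\bm X$ is Lipschitz on bounded subsets of $C_b^1\times C(K_n)$, with values in $C(K_n)$. By \eqref{eq:j}, the map $\bm Z\mapsto\bm j$ is therefore Lipschitz on bounded sets for the norm $\|\cdot\|_*$. By Lemma \ref{lem:LLGn} and $Y_n\subset C^2_b$, the following quantities then depend on the unknown in the same way: first $P_n\bm j$ and $\partial_t\bm m$ in $Y_n$, next $\bm E+\bm e$ and $\bm B+\bm b$ in $C_b^1$, and finally $\bm F(\bm X,\bm V)$ in $C(K_n)$. So \eqref{eq:system} is an autonomous ODE whose vector field is Lipschitz on bounded sets. By the Picard-Lindel\"of theorem it has a local solution, which continues as long as it stays bounded.

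The magnetic force is orthogonal to $\bm V$ and the curl is symmetric. Hence
\begin{equation*}
\frac d{dt}\,\frac12\int_{K_n}|\bm V|^2f_0\,d\bm z=\langle\bm j,\bm E+\bm e\rangle,\qquad
\frac d{dt}\Big(\frac{\varepsilon_r}2\|\bm E\|_{L^2}^2+\frac1{2\mu_r}\|\bm B\|_{L^2}^2\Big)=-\langle\bm j,\bm E\rangle .
\end{equation*}
Adding \eqref{eq:LLGenergy} gives the identity in \eqref{eq:energyn}. The inequality holds because the truncation of the data does not increase any term of the energy.

Consequently $\bm u,\bm E,\bm B$ stay bounded in $Y_n$, and
\begin{equation*}
\partial_t|\bm V|\le\|\bm E+\bm e\|_{L^\infty}\le C_n(1+\|\partial_t\bm m\|_{L^2}).
\end{equation*}
By \eqref{eq:energyn}, $\bm V$ and then $\bm X$ stay bounded on finite time intervals. The solution is thus global.
\end{proof}

We now attach the index $n$ to this solution. Its force $\bm F_n$ is of the type considered in Section \ref{sec:tools}, and the flow of $(\bm v,\bm F_n)$ coincides with $\bm Z_n$ on $K_n$. Let $f_n$ be the transport of $f_0\mathbf 1_{K_n}$ by this flow. Then $\bm j_n=-\int\bm vf_n\,d\bm v$, and the kinetic energy equals $\frac12\int|\bm v|^2f_n$.

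\subsection*{Uniform bounds and weak limits}
Since $f_0\in L^1\cap L^3$, equimeasurability together with \eqref{eq:energyn}, \eqref{eq:moment} and \eqref{eq:Sobolev} gives, for all $t\ge0$ and $k>0$,
\begin{gather}
\|\bm u_n\|_{H^2}+\|\bm E_n\|_{L^2}+\|\bm B_n\|_{L^2}+\|(1+|\bm v|^2)f_n\|_{L^1}+\|f_n\|_{L^3}+\|\bm j_n\|_{L^{6/5}}\le C,\label{eq:b1}\\
\int_0^\infty\|\partial_t\bm m_n\|_{L^2}^2\,dt\le C,\qquad\|\bm e_n\|_{L^{3/2}}\le C\|\partial_t\bm m_n\|_{L^2},\qquad\|\bm b_n\|_{L^3}\le C,\label{eq:b2}\\
\|(f_n-k)_+\|_{L^3}\le\omega(k):=\|(f_0-k)_+\|_{L^3}.\label{eq:b3}
\end{gather}
Note that $\omega(k)\to0$ as $k\to\infty$, and that $\bm F_n$ is bounded in $L^{3/2}_{loc}([0,\infty)\times\R^6)$.

Pair any of $\bm u_n,\bm E_n,\bm B_n,f_n$ with a fixed test function independent of $t$. By \eqref{eq:system}, \eqref{eq:weakV} and the bounds above, the result has time derivative at most $C(1+\|\partial_t\bm m_n\|_{L^2})$ in modulus, and so is equicontinuous in $t$. For $\bm E_n$ we use here that $\|P_n\bm\phi\|_{L^6}\le C\|\bm\phi\|_{H^1}$. The Arzel\`a-Ascoli theorem and a diagonal argument yield a subsequence such that, for every $t\ge0$,
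\begin{equation*}
\bm u_n(t)\rightharpoonup\bm u(t)\ \text{in }H^2,\qquad(\bm E_n,\bm B_n)(t)\rightharpoonup(\bm E,\bm B)(t)\ \text{in }L^2,\qquad f_n(t)\rightharpoonup f(t)\ \text{in }L^3 .
\end{equation*}
The limits are weakly continuous in $t$ and take the prescribed initial values. By dominated convergence they are also weak limits in space-time on finite time intervals, and $\partial_t\bm m_n\rightharpoonup\partial_t\bm m$ in $L^2((0,\infty)\times\R^3)$.

Weak lower semicontinuity gives $f\ge0$, the bounds $\|f(t)\|_{L^p}\le\|f_0\|_{L^p}$ for $1\le p\le r$, and \eqref{eq:energy}. By \eqref{eq:moment}, the pair $(\bm m,\bm j)$ with $\bm j=-\int\bm vf\,d\bm v$ belongs to the class \eqref{eq:class}.

The continuity statements of the theorem also follow. The curve $\bm u$ is H\"older continuous in $L^2$ and bounded in $H^2$, hence continuous in $H^s$ for $s<2$. For $s>0$ and $1<p\le3$, multiplication by a test function is compact from $L^2$ to $H^{-s}$ and from $L^3$ to $W^{-s,p}$. This turns the weak continuity of $\bm E,\bm B,f$ into the stated strong continuity.

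\subsection*{Strong convergence}
Rellich's theorem at each time and dominated convergence in time show that
\begin{equation}\label{eq:mconv}
\bm m_n\to\bm m\ \text{pointwise and boundedly},\qquad\nabla\bm m_n\to\nabla\bm m\ \text{in }L^2_{loc}([0,\infty)\times\R^3).
\end{equation}
Thus $\bm e_n$ and $\bm b_n$ converge in distributions to the emergent fields $\bm e$ and $\bm b$ of $\bm m$. By \eqref{eq:b2}, they converge weakly in $L^{3/2}_{loc}$.

\begin{lem}\label{lem:strong}
For every $\varphi\in\D((0,\infty)\times\R^6)$,
\begin{equation}\label{eq:avgconv}
\int f_n\varphi\,d\bm v\to\int f\varphi\,d\bm v\qquad\text{in }L^3((0,\infty)\times\R^3).
\end{equation}
Moreover, $\bm j_n\to\bm j$ in $L^{6/5}_{loc}((0,\infty)\times\R^3)$.
\end{lem}

\begin{proof}
Fix $k>0$. As $\min(f_n,k)$ satisfies \eqref{eq:weakV}, Lemma \ref{lem:avg} applies with
\begin{equation*}
g_n=\min(f_n,k)\,\varphi,\qquad S_n=\min(f_n,k)\,(\partial_t+\bm v\cdot\nabla_x+\bm F_n\cdot\nabla_v)\varphi,\qquad\bm T_n=-g_n\bm F_n .
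\end{equation*}
The averages $\int g_n\,d\bm v$ are therefore relatively compact in $L^2$. Being uniformly bounded, they are relatively compact in $L^3$ as well. By \eqref{eq:b3}, they differ from $\int f_n\varphi\,d\bm v$ by at most $C\omega(k)$ in $L^3$. Since $k$ is arbitrary, the sequence $\int f_n\varphi\,d\bm v$ is totally bounded in $L^3$. Its weak limit is $\int f\varphi\,d\bm v$, and \eqref{eq:avgconv} follows.

For the current we must also control large velocities. By \eqref{eq:b3} and \eqref{eq:b1},
\begin{equation*}
\|f_n\mathbf 1_{|\bm v|>R}\|_{L^3}\le\omega(k)+k^{2/3}\|f_n\mathbf 1_{|\bm v|>R}\|_{L^1}^{1/3}\le\omega(k)+C(k/R)^{2/3}.
\end{equation*}
With $k=\sqrt R$, this tends to $0$ as $R\to\infty$, uniformly in $n$ and $t$. The same bound holds for $f$ by lower semicontinuity. By \eqref{eq:moment}, the contributions of $\{|\bm v|>R\}$ to $\bm j_n$ and $\bm j$ are thus uniformly small in $L^{6/5}$. For $\chi\in\D(\R^3;[0,1])$ with $\chi=1$ on $\{|\bm v|\le R\}$, the truncated currents $\int\bm v\chi f_n\,d\bm v$ converge in $L^3_{loc}$ by \eqref{eq:avgconv}. This proves the second claim.
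\end{proof}

\subsection*{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to verify the equations and the constraints.

\smallskip
\textbf{\textit{Step 1: the Vlasov equation.}} Let $\varphi\in\D((0,\infty)\times\R^6)$. The only nonlinear term in \eqref{eq:weakV} is the integral over $(t,\bm x)$ of
\begin{equation*}
-(\bm E_n+\bm e_n)\cdot\int f_n\nabla_v\varphi\,d\bm v-(\bm B_n+\bm b_n)\cdot\int f_n\,\nabla_v\varphi\times\bm v\,d\bm v .
\end{equation*}
The fields converge weakly in $L^{3/2}_{loc}$. The averages have a common compact support and converge strongly in $L^3$ by Lemma \ref{lem:strong}. Hence \eqref{eq:Vlasov} holds.

\smallskip
\textbf{\textit{Step 2: the LLG equation.}} Let $\bm\phi\in\D((0,T)\times\R^3;\R^3)$, and put $\bm w_n=\bm\phi\times\bm m_n$. The fields $\bm G_n$ are bounded in $L^2((0,T);H^{-2})$, and $P_n\bm\phi\to\bm\phi$ in $L^2((0,T);H^2)$. So \eqref{eq:LLGn} and \eqref{eq:Sobolev} give
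\begin{equation*}
\int_0^T\langle\partial_t\bm m_n,\bm\phi\rangle\,dt=\int_0^T\langle P_n\bm G_n,(P_n\bm\phi)\times\bm m_n\rangle\,dt=\int_0^T\langle\bm G_n,P_n\bm w_n\rangle\,dt+o(1).
\end{equation*}
The first two terms of $\bm G_n$ lie in $Y_n$. The third is bounded in $L^1$, and $\bm w_n$ is bounded in $H^2$, uniformly in time. By \eqref{eq:tail}, we may therefore drop the last projection at the cost of $O(n^{-1/2})$. What is left is
\begin{equation*}
\int_0^T\alpha\langle\partial_t\bm m_n,\bm w_n\rangle+\langle L\bm u_n,\bm w_n\rangle+\sum_i\big\langle(\bm j_n)_i\,\bm w_n\times\bm m_n,\partial_i\bm m_n\big\rangle\,dt .
\end{equation*}
In the first term, and in the second one rewritten by \eqref{eq:div}, the factors $\partial_t\bm m_n$ and $\Delta\bm m_n$ converge weakly in $L^2$, and the other factors converge strongly by \eqref{eq:mconv}. In the third term, $\partial_i\bm m_n$ converges weakly in $L^6$, and the other factor converges strongly in $L^{6/5}$ by Lemma \ref{lem:strong} and \eqref{eq:mconv}. Thus $\bm m$ solves \eqref{eq:G}, and Lemma \ref{lem:constraint} gives $|\bm m|=1$ and \eqref{eq:LLG}.

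\smallskip
\textbf{\textit{Step 3: Maxwell's equations.}} The equations \eqref{eq:Maxwell} are linear. They pass to the limit because $\bm j_n\to\bm j$ in distributions and $|\langle\bm j_n,P_n\bm\phi-\bm\phi\rangle|\le C\|P_n\bm\phi-\bm\phi\|_{H^1}$.

For the Gauss laws, let $\eta\in\D(\R^3)$ and $\rho_n=-\int f_n\,d\bm v$. Differentiating the identity $\langle\rho_n,P_n\eta\rangle=-\int_{K_n}(P_n\eta)(\bm X_n)f_0\,d\bm z$ in time gives $\langle\bm j_n,\nabla P_n\eta\rangle$. By \eqref{eq:system}, the quantities
\begin{equation*}
\varepsilon_r\langle\bm E_n,\nabla\eta\rangle+\langle\rho_n,P_n\eta\rangle\qquad\text{and}\qquad\langle\bm B_n,\nabla\eta\rangle
\end{equation*}
are therefore independent of $t$. Now $P_n\eta\to\eta$ uniformly, and $\rho_n$ is bounded in $L^1$. Moreover, $\rho_n(t)\to\rho(t)$ in $\D'(\R^3)$ for every $t\ge0$, because $f_n(t)\rightharpoonup f(t)$ and these functions have mass at most $CR^{-2}$ in $\{|\bm v|>R\}$. Letting $n\to\infty$ shows that $\varepsilon_r\nabla\cdot\bm E-\rho$ and $\nabla\cdot\bm B$ are independent of $t$.
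\end{proof}

\end{document}
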